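\documentclass[preprint,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Body and tail of the intensity distribution of non-linear scattering states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the intensity distribution of stationary Gross-Pitaevskii
scattering states in the random-matrix model of a chaotic cavity. We prove
that the field of each state obtained by continuation from the linear problem
has Gaussian statistics. For broken time-reversal invariance we express the
law of its variance through the delay time of the linear cavity, exactly, for
any number of channels and any interaction strength. An interaction of either
sign lowers the probability of exceeding any given intensity. It turns the
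power-law tail of the linear problem into $\exp[-c\,I^{4/5}(\ln I)^{1/5}]$,
and we find the constant. For many channels we calculate the leading deviation
from the exponential distribution at arbitrary magnetic field. It contains a
field-independent reduction, which is caused by multistability and is absent
at every finite order in the interaction.
\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate that flows through a chaotic cavity forms a speckle
pattern, and the interaction between the atoms feeds this pattern back into
the wave equation. Without interaction the statistics of the pattern is well
understood \cite{review}. A single state is a Gaussian random wave
\cite{berry,pnini} whose parameters vary from one state to the next
\cite{brouwer}. For $N$ ideal channels and broken time-reversal invariance,
Fyodorov and Safonova \cite{fs} obtained the exact distribution $P(I)$ of the
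normalized intensity $I$. It decays as $I^{-N-2}$.

The interacting problem was taken up by Hartmann, Urbina, Richter and
Schlagheck \cite{hurs}. Assuming Gaussian statistics and a spectral
decomposition of the non-linear Green function, and using the semiclassical
theory of Ref.~\cite{weakloc}, they described the body of the distribution by
\begin{equation}
P(I)\simeq e^{-I}\,[1+\beta L_2(I)],\qquad
\beta=\frac1N\left[1+\frac{1+b}{(1+b)^2+4\gamma^2}\right].
\label{eq:old}
\end{equation}
Here $L_2$ is a Laguerre polynomial and $N=\tau_H/\tau_D$ is the ratio of the
Heisenberg time to the dwell time. The parameter $b=(B/B_w)^2$ measures the
magnetic field, and $\gamma=gj\tau_D^2/\tau_H$ contains the interaction
strength $g$ and the incident current $j$. Their simulations showed a further
reduction of $\beta$, growing with $g$ and independent of $B$, whose theory
they left open. They also excluded the tail of $P(I)$. To our knowledge
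neither question has been answered since. One obstacle is that non-linear
scattering problems can have several solutions, as is known for single
resonances \cite{paul}, networks \cite{gsd} and disordered media
\cite{spivak,gremaud}.

We address both questions in the random-matrix model of the cavity. For broken
time-reversal invariance we obtain an exact representation of the whole
distribution for all $N$ and $g$, together with its tail. For many channels
and any field we find
\begin{equation}
\beta=\frac1N\left[F(\theta)+\frac{2(1+b)}{(1+b)^2+4\gamma^2}\right],
\qquad \theta=\frac{2|\gamma|}{\sqrt N},
\label{eq:new}
\end{equation}
with a universal function $F$ that falls from $F(0)=1$ to $F(\infty)=0$.
Theorems 1--3 below are proved within the model. Equation~\eqref{eq:new} is
the leading term of a $1/N$ expansion, whose remainder we estimate by the
usual power counting and do not bound rigorously.

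Section~\ref{sec:model} defines the model and the branch of solutions under
study. In Section~\ref{sec:dist} we derive the Gaussian statistics, the exact
distribution and Eq.~\eqref{eq:new}. Section~\ref{sec:conc} discusses the
scope of the results. The longer proofs are given in the appendices.

\section{Stationary scattering states of the random-matrix
Gross-Pitaevskii equation}
\label{sec:model}

We divide the cavity area $\Omega$ into $M$ cells, labelled by $r$, and write
the condensate wavefunction as $\sqrt{j\tau_HM/\Omega}\,\psi_r$, with
$\tau_H=m\Omega/\hbar$. We set $\hbar=\tau_H=1$, so that the mean level
spacing is $2\pi$ and $\tau_D=1/N$. Energies are measured from the chemical
potential, which lies at the band centre. For the coupling constant
$g\hbar^2/m$, the stationary equation reads
\begin{equation}
\left(-H+\tfrac i2WW^\dagger\right)\psi-\kappa f(\psi)=We_1,\qquad
f(\psi)_r=M|\psi_r|^2\psi_r,
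\label{eq:gp}
\end{equation}
where $\kappa=gj\tau_H=N^2\gamma$ and $e_1$ is the incident channel.

The Hamiltonian is $H=H_S+i\alpha H_A$. Here $H_S$ belongs to the Gaussian
orthogonal ensemble, $H_A$ is an independent real antisymmetric Gaussian
matrix, both have off-diagonal variance $4M$, and $b=8\alpha^2M/N$. Ideal
leads are described by taking for $W/(2\sqrt M)$ the first $N$ columns of an
independent Haar orthogonal matrix. For fully broken time-reversal invariance,
denoted by $b=\infty$, we use the Gaussian unitary ensemble and a Haar unitary
matrix instead. The limit $M\to\infty$ is always taken first, at fixed $N$,
$b$ and $\kappa$.

For the linear cavity we define
\begin{equation}
G(\epsilon)=\left(\epsilon-H+\tfrac i2WW^\dagger\right)^{-1},\quad
\Phi=GW,\quad \psi_0=\Phi e_1,\quad q(\epsilon)=\|\psi_0(\epsilon)\|^2 .
\end{equation}
The scattering matrix is $S=1-iW^\dagger GW=(1-iK)(1+iK)^{-1}$, with
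$K(z)=\frac12W^\dagger(z-H)^{-1}W$. The resolvent identity gives
\begin{equation}
S(z)^\dagger S(z')=1+i(z'-z^*)\,\Phi(z)^\dagger\Phi(z').
\label{eq:ss}
\end{equation}
Thus $q$ is the element $Q_{11}$ of the time-delay matrix
$Q=-iS^\dagger\partial_\epsilon S=\Phi^\dagger\Phi$.

As in Ref.~\cite{hurs}, we select a solution by continuation in the
interaction strength. A \emph{continued state} is a solution of
Eq.~\eqref{eq:gp} that is joined to $\psi_0(0)$ by a continuous path of
solutions whose couplings lie between $0$ and $\kappa$. The path may have
turning points. The observables are
\begin{equation}
\rho_r=M|\psi_r|^2,\qquad n=\psi^\dagger\psi,\qquad \chi=\psi^T\psi,
\end{equation}
and $I=\rho/\av\rho$, where $\rho$ is the intensity in a randomly chosen cell.

The map $(H,W,\kappa,\psi)\mapsto(-H^*,W^*,-\kappa,-\psi^*)$ preserves both
Eq.~\eqref{eq:gp} and the ensemble. The intensity distribution is therefore
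even in $\kappa$, and we take $\kappa>0$ in the derivations.

\section{The random-matrix approach to the intensity distribution}
\label{sec:dist}

We first show that the non-linearity acts only through the two numbers $n$ and
$\chi$. For $b=\infty$ this leaves one scalar equation, and we find the law of
its relevant root. We then include $\chi$ in order to calculate $\beta$.

\subsection{The Gaussian reduction}

\begin{theorem}
Fix $N$, $b$, $\kappa_0$ and $n_0$. Consider the solutions of
Eq.~\eqref{eq:gp} that are joined to $\psi_0(0)$ by a path of solutions with
$|\kappa|\le\kappa_0$ and $n\le n_0$. As $M\to\infty$ they satisfy
\begin{align}
\psi&=\psi_0(0)+\kappa\,G(0)\,(2n\psi+\chi\psi^*)+o(1),\label{eq:hfb}\\
\frac1M\sum_r\rho_r^{\,p}&=\av{|Z|^{2p}}+o(1),\qquad p=1,2,\dots,
\label{eq:mom}
\end{align}
where $Z$ is a centred complex Gaussian variable with $\av{|Z|^2}=n$ and
$\av{Z^2}=\chi$. The norms of the errors tend to zero in probability,
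uniformly over these solutions. For $b=\infty$ the same holds with $\chi$
replaced by zero.
\end{theorem}

The proof is given in Appendix~\ref{app:red}. The two terms in
Eq.~\eqref{eq:hfb} are familiar from the universal Hamiltonian of quantum dots
\cite{kurland}, and they correspond to the ladder and crossed diagrams of
Ref.~\cite{weakloc}. The theorem shows that they suffice in each individual
cavity, even beyond turning points, where expansions in $g$ fail.

The coefficient of $L_2$ in $e^IP(I)$ is
$\beta=\av{L_2(I)}=\av{I^2}/2-1$. Since $\av{|Z|^4}=2n^2+|\chi|^2$,
\begin{equation}
\beta=\frac{\var n}{\av n^2}+\frac{\av{|\chi|^2}}{2\av n^2}.
\label{eq:beta}
\end{equation}

\subsection{Exact distribution for broken time-reversal invariance}

For $b=\infty$ we use the standard local limit of the unitary ensemble (see
Ref.~\cite{aw} and Appendix~\ref{app:branch}),
\begin{equation}
K(z)\;\longrightarrow\;
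2\lim_{L\to\infty}\sum_{|E_l|<L}\frac{c_lc_l^\dagger}{z-E_l}.
\label{eq:K}
\end{equation}
The levels $E_l$ form the sine process of density $1/2\pi$, and the $c_l$ are
independent standard Gaussian vectors in $\mathbb C^N$. In this limit
$q(\epsilon)$ is a positive, continuous and stationary random function. At a
fixed energy, $1/q$ has the density $t^Ne^{-t}/N!$ \cite{bfb,fs}.

\begin{theorem}
Let $b=\infty$, $N\ge1$ and $\kappa\in\mathbb R$. Continued states exist with
probability tending to one. As $M\to\infty$, their norm and intensity have the
laws
\begin{equation}
n\;\overset{\rm law}{=}\;\min_{t\ge0}\,\bigl[\,q(2|\kappa|t)+t\,\bigr],
\qquad
\Pr(\rho>y)=\av{e^{-y/n}} .
\label{eq:exact}
\end{equation}
\end{theorem}

\emph{Proof.} Without the term in $\chi$, Eq.~\eqref{eq:hfb} is the linear
problem at the energy $-2\kappa n$. Hence
\begin{equation}
n=q(-2\kappa n).
\label{eq:scalar}
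\end{equation}
Appendix~\ref{app:branch} shows that continued states exist and select the
smallest root. Therefore $n>x$ if and only if $q(-2\kappa x')>x'$ for all
$x'\in[0,x]$. By stationarity we may shift the argument of $q$ by $2\kappa x$
without changing the probability. With $t=x-x'$ this gives
\begin{equation}
\Pr(n>x)=\Pr\bigl[\,q(2\kappa t)+t>x\ \text{ for all }t\in[0,x]\,\bigr].
\label{eq:barrier}
\end{equation}
For $t>x$ the inequality holds automatically, which proves the first formula.
By Eq.~\eqref{eq:mom}, the intensity within one state is exponentially
distributed with mean $n$. This proves the second. $\square$

The minimum in Eq.~\eqref{eq:exact} is a one-sided Lipschitz envelope, as in
Riesz's rising sun lemma. At $\kappa=0$ it equals $q(0)$, and we recover the
result $\Pr(\rho>y)=(1+y)^{-N-1}$ of Ref.~\cite{fs}.

Written as $\min_{\epsilon\ge0}[q(\epsilon)+\epsilon/2|\kappa|]$, the minimum
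is a non-increasing function of $|\kappa|$ for each realization of $q$.
Theorem~3 below shows that different values of $|\kappa|$ give different laws.
Consequently, \emph{for every $y>0$ the probability $\Pr(\rho>y)$ decreases
strictly with $|g|$}.

The mechanism can be identified as well. Stationarity gives
\begin{equation}
\Pr(q>x)-\Pr(n>x)=\Pr\bigl[\,n\le x,\ q(-2\kappa x)>x\,\bigr].
\end{equation}
In the event on the right, Eq.~\eqref{eq:scalar} has one root below $x$ and
another above $x$. The whole change of the distribution is thus bounded by the
probability that this equation has several roots. An energy shift alone would
leave the distribution unchanged.

\begin{theorem}
For $b=\infty$, every $N\ge1$ and every $\kappa\ne0$,
\begin{align}
\ln\Pr(n>x)&=-\frac{\kappa^2}{4\pi^2}\,x^4\ln x\;[1+o(1)],
& x&\to\infty,\label{eq:tailn}\\
\ln\Pr(\rho>y)&=-\frac54
\left(\frac{\kappa^2\,y^4\ln y}{5\pi^2}\right)^{1/5}[1+o(1)],
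& y&\to\infty.\label{eq:tail}
\end{align}
\end{theorem}

In the linear cavity, one narrow resonance is enough to produce a large
intensity. In the interacting cavity a resonance is detuned as it fills. By
Eq.~\eqref{eq:barrier}, the graph of $q$ must then stay above a triangle of
area $\kappa x^2$. This takes about $\kappa x^2/2\pi$ levels in a window that
normally holds $\kappa x/\pi$, which level repulsion makes very unlikely.
Appendix~\ref{app:tail} proves matching upper and lower bounds. In particular,
all moments of the intensity are finite for $g\ne0$, whereas for $g=0$ those
of order $N+1$ and higher diverge.

\subsection{Calculation of $\beta$}
\label{sec:beta}

We now take $N\gg1$ at fixed $b$, and allow any $\gamma$ up to order
$\sqrt N$. Three properties of the linear cavity are needed. They are derived
to leading order in Appendix~\ref{app:N}. First,
\begin{equation}
q(s/\tau_D)=\tau_D\left[1+N^{-1/2}X(s)\right],\qquad
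\av{X(s)X(s')}=\frac1{1+(s-s')^2},
\label{eq:X}
\end{equation}
where $X$ is a centred Gaussian process whose law does not depend on $b$.
Second, $\chi_0=\psi_0^T\psi_0$ has zero mean and
\begin{equation}
\av{|\chi_0|^2}=\frac{4\tau_D^2}{N(1+b)}.
\label{eq:chi0}
\end{equation}
Third, up to fluctuations of order $\tau_D^2N^{-1/2}$,
\begin{equation}
\psi_0^TG\psi_0^*=-\frac{i\tau_D^2}{1+b},\qquad
\psi_0^\dagger G\psi_0^*=0 .
\label{eq:resp}
\end{equation}

Equation~\eqref{eq:hfb} is equivalent to
$\psi=\psi_0(\epsilon)+\kappa\chi\,G(\epsilon)\psi^*$ with
$\epsilon=-2\kappa n$. We keep $\epsilon$ exactly and iterate the last term.
Each additional Green function contributes a factor of order $\tau_D$, so the
expansion parameter is $d=\kappa\chi\tau_D=\gamma\chi/\tau_D$. With
Eq.~\eqref{eq:resp} we obtain
\begin{align}
\chi/\tau_D&=\chi_0(\epsilon)/\tau_D-\frac{2id}{1+b}
 +O\bigl(|d|N^{-1/2}+|d|^2\bigr),\\
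n/\tau_D&=q(\epsilon)/\tau_D+O\bigl(|d|N^{-1/2}+|d|^2\bigr).
\label{eq:nexp}
\end{align}
The first equation gives
\begin{equation}
\chi=\frac{\chi_0(\epsilon)}{1+2i\gamma/(1+b)} .
\label{eq:chi}
\end{equation}
Hence $|d|\le(1+b)|\chi_0|/2\tau_D=O(N^{-1/2})$, uniformly in $\gamma$. The
expansion parameter stays small along the whole continuation path.

By Eq.~\eqref{eq:nexp}, the scalar equation \eqref{eq:scalar} now holds at
every field with a relative error $O(1/N)$. This is negligible against the
relative fluctuations $N^{-1/2}$ of $q$. The argument that leads from
Eq.~\eqref{eq:scalar} to Eq.~\eqref{eq:exact} uses only stationarity, and
inserting Eq.~\eqref{eq:X} yields
\begin{equation}
n\overset{\rm law}{=}\tau_D\left[1+N^{-1/2}Y_\theta\right],\qquad
Y_\theta=\min_{s\ge0}\left[X(s)+\frac s\theta\right],\qquad
F(\theta)\equiv\var Y_\theta .
\label{eq:F}
\end{equation}
The first term of Eq.~\eqref{eq:beta} is therefore $F(\theta)/N$.

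For the second term, note that $\epsilon\tau_D$ fluctuates by $O(\theta)$. If
$\gamma\ll\sqrt N$, we may thus evaluate Eq.~\eqref{eq:chi} at a fixed energy
and use Eq.~\eqref{eq:chi0}. If $\gamma\gg1$, the term is $o(1/N)$ in any
case. These ranges overlap, and we arrive at Eq.~\eqref{eq:new}. The Laguerre
form of $P(I)$ follows by expanding
$\av{e^{-p|Z|^2}}=[(1+pn)^2-p^2|\chi|^2]^{-1/2}$ to second order in the
fluctuations. This gives $\av{e^{-pI}}=(1+p)^{-1}+\beta p^2(1+p)^{-3}$, the
Laplace transform of $e^{-I}[1+\beta L_2(I)]$.

Equation~\eqref{eq:new} differs from Eq.~\eqref{eq:old} in two ways. The first
is a reduction of $\beta$ that does not depend on the field,
\begin{equation}
\beta^0(g)=\frac{1-F(\theta)}N,\qquad
\theta=2|g|\,j\,\tau_D^{5/2}\tau_H^{-3/2}.
\end{equation}
Appendix~\ref{app:N} shows that $F(\theta)<1$ for all $\theta>0$, and that
\begin{equation}
1-F\simeq\frac{9\,\theta^3}{2\sqrt\pi}\,e^{-1/(4\theta^2)}
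\quad(\theta\to0),\qquad
F\simeq\frac{\pi^2}{12\ln\theta}\quad(\theta\to\infty).
\label{eq:Fas}
\end{equation}
At this order in $1/N$, no finite order of perturbation theory in $g$
produces $\beta^0$.

The second difference is that the field-dependent term is twice as large. This
can be checked exactly at $g=B=0$. There $n=\sum_i\tau_i|u_i|^2$ and
$\chi=\sum_i\tau_iu_i^2$, where $u$ is a uniformly distributed complex unit
vector. The $1/\tau_i$ are the eigenvalues of an independent real Wishart
matrix with $2N+1$ degrees of freedom \cite{brouwer,bfb}. For $N>2$ the
inverse Wishart moments are
\[
\av{(\tr Q)^2}=\frac{N^2-N+2}{(N+1)(N-2)},\qquad
\av{\tr Q^2}=\frac{2N}{(N+1)(N-2)} .
\]
Equation~\eqref{eq:beta} then gives
\begin{equation}
\beta=\frac N{N+1}\av{(\tr Q)^2+2\tr Q^2}-1=\frac{3N+2}{(N+1)(N-2)} .
\end{equation}
For large $N$ this is $3/N$, in agreement with Eq.~\eqref{eq:new}, whereas
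Eq.~\eqref{eq:old} gives $2/N$.

\section{Conclusion}
\label{sec:conc}

In the random-matrix limit, a non-linear scattering state is a Gaussian wave
whose two parameters obey closed equations. For broken time-reversal
invariance this gives an exact representation of the intensity distribution,
its monotonic dependence on $|g|$, and a tail with exponent $4/5$. For many
channels the interaction acts on two scales. It removes the field dependence
of $\beta$ at $\gamma\sim1$, and it lowers the remaining part through
multistability at $\gamma\sim\sqrt N$.

The second effect has the sign and the field independence of the shift
observed in Ref.~\cite{hurs}. For that billiard at $g=0.05$ one has
$\theta\approx0.5$ if $N$ is taken from the measured dwell time, and
$\theta\approx1$ if it is taken from the ten open channels. We have made no
numerical comparison and do not claim quantitative agreement. The coefficient
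reported there comes from a fit over a finite range of $I$, is affected by
short paths, and was found to be close to Eq.~\eqref{eq:old} at $g=0$.
Reversing the sign of $g$ would test our mechanism. It predicts the same
reduction, while a smoothing of the density by repulsion would change sign.

Our model omits short paths and corrections in the ratio of interaction energy
to kinetic energy. At finite $M$, Eq.~\eqref{eq:tail} need not hold for
arbitrarily large $y$. Finally, the results concern stationary solutions.
Their dynamical stability \cite{gremaud} is a separate question.

\appendix

\section{Reduction of the non-linear term}
\label{app:red}

Let $G=G(0)$, and let $A=(\psi_0,G)$ be the $M\times(M+1)$ matrix with first
column $\psi_0(0)$. Every solution of Eq.~\eqref{eq:gp} has the form
\begin{equation}
\psi=Av,\qquad v=\bigl(1,\kappa f(\psi)\bigr).
\label{eq:Av}
\end{equation}
The Hilbert-Schmidt norm $a=\|A\|_2$ stays bounded in probability as
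$M\to\infty$. Indeed, the Woodbury formula and $\|(1+iK)^{-1}\|\le1$ give
\[
\|\psi_0\|\le\|H^{-1}W\|_2,\qquad
\|G\|_2\le\|H^{-1}\|_2+\tfrac12\|H^{-1}W\|_2^2 .
\]
The average of $\|H^{-1}W\|_2^2$ over $W$ is $4N\sum_lE_l^{-2}$. This sum is
bounded in probability because the mean level density is bounded uniformly in
$M$.

The pair $(H,W)$ is invariant under $O(M)$, or under $U(M)$ for $b=\infty$. We
may therefore keep it fixed and replace the basis of cells by an independent
Haar basis $\xi_r/\sqrt M$. Then
\[
Gf(Av)=\frac1M\sum_r|\xi_r^\dagger Av|^2(\xi_r^\dagger Av)\,G\xi_r,\qquad
\frac1M\sum_r\rho_r^{\,p}=\frac1M\sum_r|\xi_r^\dagger Av|^{2p}.
\]
Both expressions are contractions of copies of $v$ and $v^*$ with a tensor
\[
T=\frac1M\sum_rt(\xi_r),\qquad
t(\xi)=L_1\xi\otimes\dots\otimes L_{2p}\xi ,
\]
where each $L_i$ is linear or antilinear and $\|L_i\|_2\le a$. The tensor does
not depend on the solution. We claim that
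\begin{equation}
\av{\|T-\av{t(\zeta)}\|^2}\le C_p\,a^{4p}M^{-1/2},
\label{eq:lln}
\end{equation}
where $\zeta$ is a standard Gaussian vector, real for finite $b$ and complex
for $b=\infty$.

Write $\xi=\sqrt M\zeta/\|\zeta\|$. Homogeneity gives
$\av{t(\xi)}=[1+O(1/M)]\av{t(\zeta)}$ and $\av{\|L_i\xi\|^k}\le C_ka^k$. The
terms with $r=r'$ thus contribute $O(a^{4p}/M)$ to the variance of $T$.

For the other terms, let $c$ be an independent variable distributed as one
coordinate of a random unit vector. Then
$\xi'=\sqrt{1-|c|^2}\,\xi_2+c\,\xi_1$ is uniform on the sphere and independent
of $\xi_1$, and
\[
\|L_i\xi'-L_i\xi_2\|\le|c|\,(\|L_i\xi_1\|+\|L_i\xi_2\|).
\]
Since $\av{|c|^2}=1/M$, H\"older's inequality shows that replacing $\xi_2$ by
$\xi'$ changes the mean scalar product of $t(\xi_1)$ and $t(\xi_2)$ by
$O(a^{4p}M^{-1/2})$. After the replacement the mean factorizes. This proves
Eq.~\eqref{eq:lln}.

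We evaluate $\av{t(\zeta)}$ by Wick's theorem. For each $p$ there are random
numbers $\delta_M$, tending to zero in probability, such that for all $v$ and
$\psi=Av$
\begin{align}
\|G[f(\psi)-2n\psi-\chi\psi^*]\|&\le\delta_M\|v\|^3,\label{eq:u1}\\
\Bigl|\frac1M\sum_r\rho_r^{\,p}-\av{|Z|^{2p}}\Bigr|&\le\delta_M\|v\|^{2p}.
\label{eq:u2}
\end{align}
For complex $\zeta$ the contractions that produce $\chi$ vanish.

It remains to bound $v$. We have $\|f(\psi)\|^2=M^{-1}\sum_r\rho_r^3$ and
$\av{|Z|^6}\le15n^3$. Along the paths considered in Theorem~1,
Eqs.~\eqref{eq:Av} and \eqref{eq:u2} therefore give
\[
\|v\|^2\le1+\kappa_0^2\left(15n_0^3+\delta_M\|v\|^6\right).
\]
Put $V^2=2+15\kappa_0^2n_0^3$. When $\kappa_0^2\delta_MV^6<1$, this inequality
excludes $\|v\|=V$. Each path starts at $\|v\|=1$, so $\|v\|<V$ throughout.
Equations~\eqref{eq:u1} and \eqref{eq:u2} now prove Theorem~1.

\section{Selection of the branch}
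\label{app:branch}

We recall why Eq.~\eqref{eq:K} holds. The eigenvectors of $H$ are Haar
distributed and independent of the levels, so their overlaps with $W$ converge
to $2c_l$. The contribution of the levels with $|E_l|>L$ tends to zero in
probability as $L\to\infty$, uniformly in $M$, because the mean density is
even and the number variance is logarithmic. Hence $q$ converges in law,
uniformly on bounded intervals.

The supremum of $\|G(\epsilon)\|$ over a bounded interval is also bounded in
probability. To see this, remove the level $E_l$ closest to $\epsilon$. The
resulting matrices $\tilde K$, $\tilde G$ and $\tilde\Phi$ are bounded, the
last two by the Woodbury estimates of Appendix~\ref{app:red}. The Schur
complement of the removed level is
$\epsilon-E_l+2i\,c_l^\dagger(1+i\tilde K)^{-1}c_l$. Its imaginary part
$2c_l^\dagger(1+\tilde K^2)^{-1}c_l$ is bounded away from zero.

Now follow a path of solutions with couplings $\kappa'\in[0,\kappa]$, and put
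$s=2\kappa'n$. As long as $n\le n_0$, we may multiply Eq.~\eqref{eq:hfb} by
the bounded matrix $[1-sG(0)]^{-1}=1+sG(-s)$. This gives
$\psi=\psi_0(-s)+o(1)$, and hence
\begin{equation}
n=q(-s)+o(1),\qquad h(s)\equiv\frac s{2q(-s)}=\kappa'+o(1).
\label{eq:h}
\end{equation}

Let $s_*(\kappa)$ be the first $s\ge0$ with $h(s)=\kappa$. It is almost surely
finite, because $\Pr[h(s)\le\kappa]=\Pr[q\ge s/2\kappa]\to0$ as $s\to\infty$.
The smallest root of Eq.~\eqref{eq:scalar} is $s_*/2\kappa$. The function
$s_*(\kappa)$ is increasing. Its law is continuous in $\kappa$ by
Eq.~\eqref{eq:barrier}, which is an identity for the smallest root. It is
therefore almost surely continuous at any given $\kappa$.

Fix $\delta>0$. Along the path, $s$ starts at zero and varies continuously, so
Eq.~\eqref{eq:h} prevents it from reaching $s_*(\kappa+\delta)$. Thus $n$ is
bounded by the maximum of $q(-s)$ on $[0,s_*(\kappa+\delta)]$, up to $o(1)$.
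For large $n_0$, the value $n=n_0$ is then never reached, except with
arbitrarily small probability. At the end point, Eq.~\eqref{eq:h} also gives
$s>s_*(\kappa-\delta)$. Letting $\delta\to0$ shows that every continued state
selects the smallest root.

Finally, the solution set is semialgebraic, so its connected components are
path connected. We have just shown that the component of $\psi_0(0)$ over
$[0,\kappa]$ is bounded. The solution at $\kappa'=0$ is unique and
non-degenerate. By the Leray-Schauder continuation principle, the component
reaches $\kappa'=\kappa$.

\section{Analysis of the tail}
\label{app:tail}

Let $J=[0,2\kappa x]$. By Eq.~\eqref{eq:barrier}, $\Pr(n>x)$ is the
probability of the event
\[
\mathcal A=\{\,q(\epsilon)>x-\epsilon/2\kappa\ \text{ for all }
\epsilon\in J\,\}.
\]
For a fixed interval, the probability of finding at least $k$ levels is
$\exp[-k^2\ln k+O(k^2)]$ \cite{hv}. Here the interval grows and the shape of
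$q$ must be controlled, so we give direct estimates. We write $\mathcal N(J)$
for the number of levels in $J$. Constants $c$ and $C$ do not depend on $x$.

\subsection{Upper bound}

Between levels, $\tr Q=-2\,\partial_\epsilon\tr\arctan K$. The function
$\tr\arctan K$ jumps by $\pi$ at each level and is at most $N\pi/2$ in
modulus. On $\mathcal A$ we therefore have
\[
\kappa x^2\le\int_Jq\le\int_J\tr Q\le2\pi\,[\mathcal N(J)+N],
\]
so that $\mathcal N(J)\ge k\equiv\lfloor\kappa x^2/2\pi\rfloor-N$.

The sine kernel on $J$ is $UU^\dagger$, where $U$ has the kernel
$e^{iEt}/\sqrt{2\pi}$ with $|E|\le|J|/2$ and $|t|\le1/2$. Truncating the
exponential series after $l$ terms gives an approximation of rank $l$. The
eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ of $UU^\dagger$ thus obey
\[
\lambda_l\le\frac{|J|}{2\pi}\left[\frac{(|J|/4)^l}{l!}\right]^2
\le\frac{|J|}{2\pi}\,e^{x|J|/2}\,x^{-2l}\le e^{Cx^2}x^{-2l}.
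\]
For a determinantal process, the mean of $\binom{\mathcal N}{k}$ is the $k$th
elementary symmetric function of the $\lambda_l$. Hence
\begin{equation}
\Pr(\mathcal A)\le
\frac{e^{Ckx^2}\,x^{-k(k-1)}}{\prod_{l=1}^k(1-x^{-2l})}
=\exp\left[-\frac{\kappa^2x^4}{4\pi^2}\ln x+O(x^4)\right].
\label{eq:upper}
\end{equation}

\subsection{Lower bound}

We construct one configuration that realizes $\mathcal A$, show that nearby
configurations do so too, and estimate their probability.

\emph{The target configuration.} Fix $\delta>0$ and consider the density
$\sigma(a)=[(1+\delta)x-a/2\kappa]/2\pi$ on
$[-2\kappa\delta x,\,2\kappa(1+\delta)x]$. Let $a_1,\dots,a_k$ be the points
at which its integral reaches $1,\dots,k$, where now
$k=\lfloor\kappa(1+2\delta)^2x^2/2\pi\rfloor$. Define
\[
S_0(z)=\prod_{l=1}^k\frac{z-a_l-i}{z-a_l+i}=e^{i\phi(z)},\qquad
q_0(\epsilon)=\phi'(\epsilon)=\sum_l\frac2{1+(\epsilon-a_l)^2}.
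\]
Replacing the sum by an integral against $\sigma$ causes an error $O(1)$. Thus
$q_0\le Cx$ everywhere, and
\begin{equation}
q_0(\epsilon)=(1+\delta)x-\epsilon/2\kappa+O(1)\quad\text{on }J.
\label{eq:q0}
\end{equation}

The corresponding function $K_0=-\tan(\phi/2)$ has the form
$\sum_{l=1}^kw_l/(z-E_l^0)$. Its residues are positive, and its behaviour at
infinity gives $\sum_lw_l=k$. The poles are the points where $\phi$ is an odd
multiple of $\pi$, so $|E_l^0-E_{l'}^0|\ge c|l-l'|/x$. At a distance $\ell$
from the support of $\sigma$, the phase is within $2k/\ell$ of its limiting
value. Hence $|E_l^0|\le Ck$.

\emph{Stability.} Let $z=\epsilon+i\eta$ and $\mathcal R=\|S(z)e_1\|$.
Equation~\eqref{eq:ss} gives $\|\psi_0(z)\|^2=(1-\mathcal R^2)/2\eta$ and
$|\psi_0(z)^\dagger\psi_0(\epsilon)|\ge(1-\mathcal R)/\eta$. By the
Cauchy-Schwarz inequality,
\[
q(\epsilon)\ge\frac2\eta\,\frac{1-\mathcal R}{1+\mathcal R}
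\ge\frac{1-\mathcal R}\eta ,
\]
and this persists for $M\to\infty$. Choose $\eta=x^{-5/4}$ and suppose that
\begin{equation}
\|K(z)-K_0(z)\,e_1e_1^\dagger\|\le x^{-1/2}\quad
\text{for all }z\in J+i\eta .
\label{eq:close}
\end{equation}
In the upper half plane $\|(1+iK)^{-1}\|\le1$. Since $S=2(1+iK)^{-1}-1$, it
follows that $\mathcal R\le|S_0(z)|+2x^{-1/2}$. The product formula gives
\[
|S_0(z)|\le e^{-\eta q_0/(1+\eta)^2}\le1-\eta q_0+Cx^{-1/2}.
\]
Thus $q\ge q_0-Cx^{3/4}$ on $J$. By Eq.~\eqref{eq:q0}, condition
\eqref{eq:close} implies $\mathcal A$ for large $x$.

\emph{The levels.} Let $J_l$ be the interval of length $x^{-10}$ centred at
$E_l^0$, and put $\Pi=\prod_l\mathcal N(J_l)$. Its mean is the integral of the
$k$-point correlation function $R_k$ over $J_1\times\dots\times J_k$.
Fischer's determinant inequality gives $R_{k+p}\le R_k/(2\pi)^p$. Therefore
$\av{\Pi^2}\le\av\Pi\,(1+x^{-10})^k\le2\av\Pi$, and
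$\Pr(\Pi>0)\ge\av\Pi^2/\av{\Pi^2}\ge\av\Pi/2$.

Now $(2\pi)^kR_k$ is the Gram determinant of the functions $e^{iE_lt}$ on
$|t|\le1/2$. It can only decrease when they are projected on the span of
$e^{2\pi ipt}$, $p=1,\dots,k$. Cauchy's determinant formula then gives
\[
(2\pi)^kR_k\ge\prod_l4\sin^2\frac{E_l}2\;
\frac{\prod_{l<l'}(E_l-E_{l'})^2\,[2\pi(l-l')]^2}
     {\prod_{l,p}(E_l-2\pi p)^2}.
\]
We use $\prod_{l<l'}(l-l')^2=k^{k^2}e^{O(k^2)}$, the spacing of the $E_l^0$,
and $|E_l-2\pi p|\le Ck$. The powers of $k$ cancel, and the fraction is at
least $x^{-k^2}e^{-Ck^2}$. Each factor $\sin^2(E_l/2)$ has an integral of at
least $cx^{-30}$ over $J_l$. Hence
\begin{equation}
\Pr(\Pi>0)\ge\exp\left[-k^2\ln x-Cx^4\right].
\label{eq:levels}
\end{equation}

The distant levels must be regular. For real, compactly supported Lipschitz
functions $u$, the sine process obeys
\[
\av{\exp\Bigl[\sum_lu(E_l)-\int\frac{u\,dE}{2\pi}\Bigr]}
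\le\exp\left[\frac1{8\pi^2}\iint
\Bigl(\frac{u(E)-u(E')}{E-E'}\Bigr)^2dE\,dE'\right].
\]
This is the local limit of the same bound for the circular unitary ensemble,
which holds because normalized Toeplitz determinants increase to their strong
Szeg\H{o} limit \cite{simon}.

Let $\Delta(E)$ be the number of levels between $0$ and $E$ minus its mean.
Bounding the indicator of this interval from both sides by trapezoids gives
$\av{e^{t\Delta(E)}}\le\exp(C|t|+Ct^2\ln|E|)$ for large $|E|$. Chernoff's
bound and a sum over integer $E$ show that
\begin{equation}
|\Delta(E)|\le|E|^{3/4}\quad\text{for all }|E|\ge x^3,
\label{eq:rigid}
\end{equation}
except with probability $\exp(-cx^{9/2}/\ln x)$. This is negligible against
Eq.~\eqref{eq:levels}.

\emph{The couplings.} Fix levels that satisfy $\Pi>0$ and
Eq.~\eqref{eq:rigid}. For one level in each $J_l$, require its coupling vector
to lie within $x^{-10}$ of $\sqrt{w_l/2}\,e_1$. For all other levels in
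$[-x^3,x^3]$, require the vector to have norm at most $x^{-10}$. These are
$O(x^3)$ independent conditions, and $\sum_lw_l=k$. Their joint probability is
therefore at least $\exp(-Cx^3\ln x)$. When they hold, the levels in
$[-x^3,x^3]$ reproduce $K_0e_1e_1^\dagger$ on $J+i\eta$ up to $O(x^{-5})$.

The remaining levels contribute a term to $K(0)$ whose conditional mean is
$O(x^{-3/4})$, by Eq.~\eqref{eq:rigid} and summation by parts. Its variance is
$O(x^{-3})$. Between $0$ and any $z\in J+i\eta$ it changes by at most
$Cx\sum_{|E_l|>x^3}\|c_l\|^2/E_l^2$, which has mean $O(x^{-2})$. Thus
Eq.~\eqref{eq:close} holds with conditional probability tending to one.

Altogether,
\[
\ln\Pr(\mathcal A)\ge-(1+2\delta)^4\,\frac{\kappa^2x^4}{4\pi^2}\ln x-Cx^4 .
\]
Since $\delta$ is arbitrary, this and Eq.~\eqref{eq:upper} prove
Eq.~\eqref{eq:tailn}.

\subsection{From the norm to the intensity}

Equation~\eqref{eq:exact} gives
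$\Pr(\rho>y)=\int_0^\infty\Pr(n>x)\,e^{-y/x}\,y\,x^{-2}dx$. With
$x=\omega\,(y/\ln y)^{1/5}$, the exponent is asymptotically
\[
-(y^4\ln y)^{1/5}
\left[\frac1\omega+\frac{\kappa^2\omega^4}{20\pi^2}\right].
\]
The bracket is minimal at $\omega^5=5\pi^2/\kappa^2$, where it equals
$5/(4\omega)$. Laplace's method yields Eq.~\eqref{eq:tail}.

\section{Analysis of the many-channel limit}
\label{app:N}

\subsection{Averages in the linear cavity}

The ensemble is invariant under real rotations of the channels. We may thus
replace $e_1$ by an independent, uniformly distributed real unit vector $e$.
For matrices $\Lambda$ and $\Lambda'$,
\begin{equation}
\operatorname{cov}(e^T\Lambda e,\,e^T\Lambda'e)=
\frac{\tr\Lambda\Lambda'+\tr\Lambda\Lambda'^T
-\frac2N\tr\Lambda\tr\Lambda'}{N(N+2)} .
\label{eq:cov}
\end{equation}
The $p$th cumulant is of relative order $N^{1-p}$, so these quadratic forms
become Gaussian. Normalized traces fluctuate only at relative order $1/N$ and
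may be replaced by their means.

Write $S_a=S(\epsilon_a)$ and $D_{ab}=[1-i(\epsilon_a-\epsilon_b)/N]^{-1}$.
The second moment and fourth cumulant of $S$, given in Eqs.~(10), (11) and
(30)--(33) of Ref.~\cite{pb}, yield at any field
\[
\frac1N\av{\tr S_1^\dagger S_2S_3^\dagger S_4}
=D_{21}D_{43}+D_{23}D_{41}(1-D_{21})(1-D_{43}).
\]
In $\tr(S_1^\dagger S_2)(S_3^\dagger S_4)^T$ only the term $D_{21}D_{43}$
survives, since every other contraction loses a free channel index. We
differentiate with respect to $\epsilon_2$ and $\epsilon_4$, and then set
$\epsilon_1=\epsilon_2=0$ and $\epsilon_3=\epsilon_4=Ns$. This gives
\[
\frac1N\av{\tr Q(0)Q(Ns)}=\tau_D^2\Bigl(1+\frac1{1+s^2}\Bigr),\qquad
\frac1N\av{\tr Q(0)Q(Ns)^T}=\tau_D^2 .
\]
With $\av{\tr Q}=N\tau_D$, Eq.~\eqref{eq:cov} leads to Eq.~\eqref{eq:X}.

The other averages follow from the identity
$\Phi\Phi^\dagger=i(G-G^\dagger)$ and from the zero-dimensional cooperon
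\cite{weakloc,pb},
\[
\av{\tr GG^*}=\frac{\tau_D}{1+b},\qquad\av{\tr GG^T}=0 .
\]
We have $\chi_0=e^T\Lambda e$ with the symmetric matrix $\Lambda=\Phi^T\Phi$,
and
\[
\av{\tr\Lambda\Lambda^*}=\av{\tr(G-G^\dagger)(G^*-G^T)}
=\frac{2\tau_D}{1+b}.
\]
The mean of $\Lambda$ contains only retarded functions and vanishes for
$M\to\infty$. Equation~\eqref{eq:cov} thus gives Eq.~\eqref{eq:chi0}.
Similarly,
\[
\av{\psi_0^TG\psi_0^*}=-\frac iN\av{\tr G(G^*-G^T)}
=-\frac{i\tau_D^2}{1+b}.
\]

The mean of $\psi_0^\dagger G\psi_0^*$ is
$N^{-1}\av{\tr G\,G^*WW^TG^\dagger}$. Let $\mathcal P=WW^T/4M$ be the
projector on the channels. The mean Green function is
$\mathcal G=-i(1-\mathcal P/2)/2M$. The ladder between the two advanced
functions dresses the vertex $WW^T$ to $4M\mathcal P+c$, where
\[
c=4M\tr\mathcal G^{*2}(4M\mathcal P+c)=-N-c .
\]
So $c=-N/2$. The leading diagram is proportional to
$\tr\mathcal G\,\mathcal G^{*2}(4M\mathcal P+c)\propto MN/2+cM=0$. This
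completes Eq.~\eqref{eq:resp}.

\subsection{The function $F$}

The variable $Y_\theta$ is a minimum of affine functions of a Gaussian field,
each with unit variance. The Gaussian Poincar\'e inequality gives $F\le1$,
with equality only if $Y_\theta$ is itself affine. In that case each
$X(s)+s/\theta-Y_\theta$ would be a non-negative Gaussian variable, hence a
constant. Then $X(s)-X(0)$ would be constant, which is false. Thus $F<1$.

For the asymptotics we use Rice's formula and the standard description of rare
excursions of a smooth Gaussian process \cite{llr}. Equation~\eqref{eq:X}
gives $\av{X'^2}=2$ and $\av{X''^2}=24$.

Let $\nu=1/\theta\gg1$. The envelope $Y(s)=\min_{t\ge0}[X(s+t)+\nu t]$ differs
from $X(s)$ only near excursions of $-X'$ above $\nu$. These occur at the rate
$(\sqrt3/\pi)\,e^{-\nu^2/4}$. They have the shape $-X'=\nu+h-6\nu s^2$, where
$h$ is exponentially distributed with mean $2/\nu$. With $s_0^2=h/6\nu$,
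integration gives
\[
X-Y=2\nu(s-s_0)^2(s+2s_0)\quad\text{for }-2s_0<s<s_0 ,
\]
and zero elsewhere. On this interval $X\simeq X(0)-\nu s$, where $X(0)$ has
zero mean and is independent of $h$ to leading order. The mean of
$\int X(X-Y)\,ds$ over one excursion is therefore
\[
\frac{54}5\,\nu^2\av{s_0^5}
=\frac{54}5\,\nu^2\,\frac{\Gamma(7/2)}{(3\nu^2)^{5/2}} .
\]
In $1-F=2\av{X(X-Y)}-\var(X-Y)$, the last term is smaller by a factor
$\nu^{-2}$. Multiplying the above mean by twice the rate gives the first
formula in Eq.~\eqref{eq:Fas}.

For $\theta\gg1$, the minimum is set by deep excursions of $X$, which form a
Poisson process. Hence
\[
\Pr(Y_\theta>-y)\simeq
\exp\Bigl[-\int_0^\infty\frac{e^{-(y+s/\theta)^2/2}}{\sqrt2\,\pi}\,ds\Bigr]
\simeq\exp\Bigl[-\frac{\theta\,e^{-y^2/2}}{\sqrt2\,\pi y}\Bigr].
\]
This is a Gumbel law with scale $(2\ln\theta)^{-1/2}$, whose variance is
$\pi^2/(12\ln\theta)$.

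\end{document}
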